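\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Rhat}{\widehat R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\F}{\mathrm F}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{On the Bulk Universality of Sample Correlation Matrices\\ with General Population Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
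\maketitle

\begin{abstract}
We prove that the bulk eigenvalues of a Pearson sample correlation matrix have the local statistics of the Gaussian orthogonal ensemble at each fixed energy, when dimension and sample size are comparable. For Gaussian observations the population correlation matrix is arbitrary. It may be singular, and its eigenvalues may vanish or diverge at any rate. The only spectral hypothesis is that the deformed Marchenko--Pastur density is not small at the energy considered. The same limit holds for non-Gaussian linear models with all moments and bounded noise covariance. If the noise covariance is also bounded below, common factors of any strength are allowed. For these models we show in addition that Pearson normalization moves each bulk eigenvalue by at most \(n^{-1+\varepsilon}\). The proof combines a Cayley transform, which turns part of the noise into an additive GOE matrix, with a bound on the random diagonal normalization relative to the resolvent.
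\end{abstract}

\section{Introduction}

Let \(x_1,\ldots,x_n\) be \(p\)-dimensional observations with population correlation matrix \(R\). Write \(S\) for their centered sample covariance matrix, \(D=\diag(S)\), and \(\Rhat=D^{-1/2}SD^{-1/2}\). When \(p\) is comparable to \(n\) and the variables are dependent, the existing theory of the bulk of \(\Rhat\) is global. It describes the limiting spectral distribution \cite{ElKaroui}, linear spectral statistics \cite{YZZ,ZhouYin}, and the log determinant \cite{PHK}. For Gaussian data, Zhao \cite{Zhao} proved a central limit theorem for \(\log\det\Rhat\) under every positive definite \(R\). His argument starts from the case \(z=0\) of
\[
\det(\Rhat-z)=\frac{\det(S-zD)}{\det D},
\]
where the normalization separates from the covariance matrix. He observes that other spectral statistics, and non-Gaussian data, require different methods.

We determine the law of the zeros of \(\det(S-zD)\) on the scale of their spacing. The expected answer has long been that of the Gaussian orthogonal ensemble (GOE). Plerou et al.\ \cite{Plerou} observed GOE spacings in correlation matrices of stock returns, whose coordinates are strongly dependent. Pillai and Yin \cite{PY12} proved edge universality for independent coordinates and raised the question of bulk universality. To our knowledge, no earlier paper proves bulk universality for a Pearson matrix with general \(R\), even for Gaussian data.

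The result does not follow from its counterpart for \(S\). For standardized variables, \(\|D-I\|\) is about \(n^{-1/2}\), which is about \(\sqrt n\) spacings. Cancellation should reduce the displacement of a single eigenvalue to order \(1/n\), but this is still a full spacing. Moreover, for general \(R\) the normalized data matrix has neither independent rows nor independent columns.

\subsection{Why population eigenvalue bounds should be avoided}

The two motivating examples of \cite{Zhao} also test a local theory. For the equicorrelation matrix with parameter \(\rho_p\), one eigenvalue is \(1+(p-1)\rho_p\) and the bulk lives on the scale \(1-\rho_p\). For \(R=(e^{-\vartheta|i-j|/p})\), the matrix \(pR\) has a limiting spectral distribution with unbounded support. The bulk then lives on the scale \(1/p\), and it cannot be separated from a finite set of spikes. Theorem~\ref{thm:gauss} covers both examples, because its density condition is invariant under a change of scale.

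\subsection{What is new in the proof}

We reveal a Gaussian component of the data in finitely many pieces of decreasing variance. At each stage, \(D\) is replaced by its conditional expectation. After a Cayley transform, each new piece acts as an additive GOE matrix, and the accompanying change of \(D\) is of smaller order. Each stage improves the scale on which the spectrum is regular. At the last stage, the theorem of Landon, Sosoe, and Yau \cite{LSY} applies.

For non-Gaussian data the main new estimate is
\begin{equation}\label{eq:intro}
\pm(D-I)\preceq n^{\varepsilon}(n\eta)^{-1/5}\,(|S-E|+\eta).
\end{equation}
It remains useful for \(\eta\) close to \(1/n\), although \(D\) is a function of \(S\). It gives a local law for \(\Rhat\), which allows us to insert a small Gaussian component.

The general plan of local law, relaxation, and comparison is due to Erd\H{o}s, Schlein, Yau, and Yin \cite{ESYY}. The short time comparison follows Bourgade and Yau \cite{BY}, and the cumulant expansion follows \cite{KKP,HK}. K.~Yang \cite{KYang} compared the covariance flow with the Wigner flow by a dynamical argument. What we add is the treatment of the dependent normalization, the Cayley reduction, and its iteration without bounds on \(R\).

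\subsection{Contributions}

\begin{enumerate}
\item We prove fixed energy bulk universality for Gaussian Pearson matrices with arbitrary \(R\).
\item We prove it for non-Gaussian linear models, including models with strong factors that have arbitrary serial dependence.
\item For the latter models we compare eigenvalues and resolvents of \(\Rhat\) and \(S\) down to the scale \(n^{-1+\varepsilon}\), and we prove that bulk eigenvectors are delocalized.
\end{enumerate}

\section{Related results}

Bulk universality for sample covariance matrices with identity population is proved in \cite{TaoVu,ESYY,PY14}. For a bounded general population covariance, Knowles and Yin \cite{KY} proved the anisotropic local law, and \cite{FMPW,MM} extend it beyond linear models. These local laws use independent columns. For correlation matrices, the local results in \cite{BPZ,PY12} and the recent heavy tail results in \cite{LPZZ,LLLXZ} concern the edges under independence of the coordinates.

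\begin{table}[htbp]
\centering\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Source & Matrix and population & Conclusion\\
\midrule
\cite{TaoVu,ESYY,PY14} & Covariance, identity population & Bulk universality\\
\cite{KY} & Covariance, bounded population & Local law, edge universality\\
\cite{BPZ,PY12} & Correlation, independent coordinates & Edge universality\\
\cite{ZhouYin} & Correlation, finitely many diverging spikes & Spikes and linear statistics\\
\cite{Zhao} & Gaussian correlation, any positive definite \(R\) & Log determinant\\
This paper & Gaussian correlation, any \(R\); non-Gaussian linear and factor models & Bulk universality at fixed energy\\
\bottomrule
\end{tabularx}
\caption{The closest earlier results.}
\end{table}

\section{Model, notation, and main results}

Fix a small \(\tau>0\). The constants \(c,C>0\) may depend on fixed parameters, and all other objects may depend on \(n\). Eigenvalues are listed in decreasing order. An event has \emph{high probability} if its complement has probability \(O(n^{-K})\) for every \(K\). We write \(\xi\prec\zeta\), or \(\xi=O_\prec(\zeta)\), if \(|\xi|\le n^\varepsilon\zeta\) with high probability for every \(\varepsilon>0\), uniformly in the parameters. For deterministic \(\xi\), the relation \(\xi\prec1\) means \(|\xi|\le n^{o(1)}\). The symbol \(\preceq\) is the order on symmetric matrices. If a sample variance vanishes, \(\Rhat\) may be defined arbitrarily.

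For \(\Sigma\succeq0\) with eigenvalues \(\sigma_1,\ldots,\sigma_p\), put
\[
f_\Sigma(m)=-\frac1m+\frac1n\sum_{j=1}^p\frac{\sigma_j}{1+m\sigma_j}.
\]
For \(\im z>0\), the equation \(f_\Sigma(m)=z\) has a unique solution \(m_\Sigma(z)\) in the upper half plane. This function is the Stieltjes transform of a probability measure on \([0,\infty)\), and it extends continuously to \((0,\infty)\) \cite{SC}. Let \(\varrho_\Sigma=\pi^{-1}\im m_\Sigma\) be the density there. We call \(E\) a \emph{bulk energy} for \(\Sigma\) if
\[
0<E\le\tau^{-1},\qquad E\varrho_\Sigma(E)\ge\tau .
\]
Note that \(E\varrho_\Sigma(E)=\varrho_{\Sigma/E}(1)\).

Let \(\mathsf p_k\) be the correlation functions of the \(\mathrm{Sine}_1\) process of unit intensity, the bulk limit of the GOE. Random points \(\lambda_i\) have \emph{GOE statistics at \(E\) with intensity \(I_n\)} if, for every \(k\) and every \(\varphi\in C_c(\R^k)\),
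\begin{equation}\label{eq:univ}
\E\sum_{i_1,\ldots,i_k\ \mathrm{distinct}}
\varphi\bigl(I_n(\lambda_{i_1}-E),\ldots,I_n(\lambda_{i_k}-E)\bigr)
\longrightarrow\int\varphi\,\mathsf p_k .
\end{equation}
This implies convergence in distribution of the rescaled point process. By uniform approximation, it suffices to check \eqref{eq:univ} for products of smooth functions of one variable. It also follows that \(I_n\) may be replaced by \((1+o(1))I_n\).

\begin{theorem}[Gaussian data]\label{thm:gauss}
Let \(x_1,\ldots,x_n\) be i.i.d.\ Gaussian vectors with positive variances and any correlation matrix \(R\), and let \(p\le n/\tau\). If \(E\) is a bulk energy for \(R\), then the eigenvalues of \(\Rhat\) have GOE statistics at \(E\) with intensity \(n\varrho_R(E)\).
\end{theorem}

For non-Gaussian data, let \(x_\mu=b_\mu+Ay_\mu\), where the vectors \(b_\mu\in\R^p\) and the \(p\times p'\) matrix \(A\) are deterministic. Put \(e=n^{-1/2}(1,\ldots,1)^\top\), \(H=I-ee^\top\), \(\Sigma=AA^\top\), and
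\begin{gather*}
M=n^{-1/2}(b_1,\ldots,b_n)H,\qquad Y=n^{-1/2}(y_1,\ldots,y_n),\\
X=AY,\qquad Z=M+XH,\qquad S=ZZ^\top .
\end{gather*}
Since \(\Rhat\) is invariant under rescaling the variables, we normalize so that \(\diag(MM^\top+\Sigma)=I\). Our assumptions are as follows.
\begin{itemize}
\item[(N1)] \(\tau n\le p\le p'\le n/\tau\). The \(y_\mu\) are i.i.d. Their coordinates are independent, with mean zero, variance one, and uniformly bounded moments of each order.
\item[(N2)] \(\Sigma\) is positive definite and \(\|\Sigma\|\le\tau^{-1}\).
\item[(N3)] Either \(M=0\), or else \(\Sigma\succeq\tau I\), \(\operatorname{rank}M\prec1\), and \(\max_{i,\mu}|M_{i\mu}|\prec n^{-1/2}\).
\end{itemize}
Condition (N3) allows \(\|M\|^2\) to be of order \(p\).

\begin{theorem}[Non-Gaussian data]\label{thm:general}
Assume (N1)--(N3), and let \(E\ge\tau\) be a bulk energy for \(\Sigma\). Then the eigenvalues of \(\Rhat\) have GOE statistics at \(E\) with intensity \(n\varrho_\Sigma(E)\).
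\end{theorem}

\begin{theorem}[Local comparison]\label{thm:local}
Assume (N1)--(N3). Let \(\mathcal B\) be the set of bulk energies \(x\ge\tau\) for \(\Sigma\), and let \(u,v\) be deterministic unit vectors.
\begin{itemize}
\item[(a)] \(|\lambda_k(\Rhat)-\lambda_k(S)|\prec n^{-1}\), simultaneously for all \(k\) with \(\lambda_k(S)\in\mathcal B\).
\item[(b)] For fixed \(\varepsilon>0\) and \(z=x+iy\) with \(x\in\mathcal B\) and \(n^{-1+\varepsilon}\le y\le1\),
\[
u^\top\{(\Rhat-z)^{-1}-(S-z)^{-1}\}v\prec(ny)^{-1/5}.
\]
\item[(c)] Every unit eigenvector \(\xi\) of \(\Rhat\) with eigenvalue in \(\mathcal B\) satisfies \((u^\top\xi)^2\prec n^{-1}\).
\end{itemize}
\end{theorem}

\begin{corollary}[Random factors]
Let \(x_\mu=\Lambda f_\mu+Ay_\mu\), with (N1), (N2), \(\Sigma\succeq\tau I\), and \(\diag(\Lambda\Lambda^\top+\Sigma)=I\). Suppose that the vectors \(f_\mu\in\R^r\) are independent of \(Y\), that \(r\prec1\) and \(\max_\mu|f_\mu|\prec1\), and that their centered sample covariance is \(I_r+o_P(1)\) in operator norm. At any bulk energy \(E\ge\tau\) for \(\Sigma\), the points \(n\varrho_\Sigma(E)(\lambda_k(\Rhat)-E)\) converge in distribution to \(\mathrm{Sine}_1\).
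\end{corollary}

\begin{proof}
Condition on the factors. The normalization \(\diag(MM^\top+\Sigma)=I\) then changes \(\Sigma\) by \(o_P(1)\) in norm. By Lemma~\ref{lem:density} below, it changes \(\varrho_\Sigma(E)\) by \(o_P(1)\). Apply Theorem~\ref{thm:general} on an event of probability tending to one.
\end{proof}

\section{A reminder on densities, resolvents, and local laws}

\subsection{The deterministic density}

\begin{lemma}\label{lem:density}
Let \(p\le n/\tau\), let \(1\) be a bulk energy for \(\Sigma\succeq0\), and put \(m_*=m_\Sigma(1)\). There are \(c,C,K\), depending only on \(\tau\), with the following properties.
\begin{itemize}
\item[(a)] \(|m_*|\le C\). If \(\Sigma'\succeq0\), \(\im z\ge0\), and \(\delta=|z-1|+\|\Sigma'-\Sigma\|\le c\), then \(|m_{\Sigma'}(z)-m_*|\le C\delta\). Replacing \(n\) by \(n-1\) in \(f_{\Sigma'}\) adds an error \(C/n\).
\item[(b)] At least \(cn\) of the \(\sigma_j\) lie in \([K^{-1},K]\), and at most \((1-c)n\) exceed \(K\).
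\end{itemize}
\end{lemma}

\begin{proof}
Put \(w_j=m_*\sigma_j/(1+m_*\sigma_j)\). The equation \(f_\Sigma(m_*)=1\) and its imaginary part give
\[
1+m_*=\frac1n\sum_jw_j,\qquad \frac1n\sum_j|w_j|^2=1 .
\]
Hence \(|m_*|\le C\) and \(n^{-1}\sum_j\im w_j\ge\pi\tau\). Therefore
\[
\re\{m_*^2f_\Sigma'(m_*)\}=1-\frac1n\sum_j\re w_j^2=\frac2n\sum_j(\im w_j)^2\ge c .
\]
For \(m\) near \(m_*\) we have \(|1+m\sigma|\ge c(1+\sigma)\) for all \(\sigma\ge0\). So \(f_\Sigma\) has bounded derivatives there, and \(f_{\Sigma'}-f_\Sigma=O(\|\Sigma'-\Sigma\|)\). The inverse function theorem and uniqueness of the solution prove (a).

Next, \(|w_j|\le C\min(1,\sigma_j)\) and \(|1-w_j|\le C/\sigma_j\). Indices with \(\sigma_j\notin[K^{-1},K]\) thus contribute at most \(C/K\) to \(n^{-1}\sum_j\im w_j\). For large \(K\), the other indices number at least \(cn\) and contribute at least \(c\) to \(n^{-1}\sum_j|w_j|^2\), with \(c\) independent of \(K\). Since \(|w_j|\ge1-C/K\) when \(\sigma_j>K\), part (b) follows.
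\end{proof}

\subsection{A resolvent weight}

Let \(V\) be symmetric, \(I/2\preceq D\preceq2I\), \(|x|\le C\), and \(n^{-1}\le\eta\le1\). Define
\begin{equation}\label{eq:L}
L=L_{x,\eta}[V,D]=I+\int_\eta^1\im\,(V-(x+iy)D)^{-1}\frac{\dd y}y,
\qquad \|P\|_L=\|L^{1/2}PL^{1/2}\| .
\end{equation}
We omit \(D\) when \(D=I\). With \(\widehat V=D^{-1/2}VD^{-1/2}\), integration on each eigenspace gives
\begin{equation}\label{eq:Lsize}
L\asymp D^{-1/2}\{I+(|\widehat V-x|+\eta)^{-1}\}D^{-1/2}
\end{equation}
as quadratic forms. Consequently,
\begin{equation}\label{eq:factor}
\|L^{-1/2}(V-zD)^{-1}L^{-1/2}\|\le
\begin{cases}
C,& z=x+iy,\ y\ge\eta,\\
C\eta/|\im z|,& |z-x|\le C\eta .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:perturb}
\begin{itemize}
\item[(a)] Suppose \(\delta=\|V'-V\|_L+\|D'-D\|_L\le(\log n)^{-2}\). For \(z=x+iy\) with \(\eta\le y\le1\) and large \(n\),
\[
\|L^{-1/2}\{(V'-zD')^{-1}-(V-zD)^{-1}\}L^{-1/2}\|\le C\delta,
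\qquad L_{x,\eta}[V',D']\preceq2L .
\]
\item[(b)] If \(D=I\) and \(P\) is symmetric with \(\|P\|_L\le\theta\le c\), then for every \(k\),
\[
|\lambda_k(V+P)-\lambda_k(V)|\le C\theta\,(|\lambda_k(V)-x|+\eta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use \eqref{eq:factor} in the Neumann series and integrate in \(y\). For (b), we have \(\pm P\preceq C\theta(|V-x|+\eta)\) by \eqref{eq:Lsize}. The functions \(\lambda\mapsto\lambda\pm C\theta(|\lambda-x|+\eta)\) are increasing, so the minimax principle applies.
\end{proof}

We shall also use that \(L'\preceq KL\) implies \(\|P\|_{L'}\le K\|P\|_L\).

\subsection{Established inputs}

For an \(n\times n\) matrix \(V\), write \(\mathfrak m_V(\zeta)=n^{-1}\tr(V-\zeta)^{-1}\). A GOE matrix of \emph{time} \(t\) has independent centered Gaussian entries, up to symmetry, with variances \(t(1+\delta_{kl})/n\).

\begin{theorem}[Deformed GOE]\label{thm:GOE}
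Fix \(\sigma>0\). Let \(n^{-1+\sigma}\le g\), \(r\le n^{-\sigma}\), and \(n^\sigma g\le t\le n^{-\sigma}r^2\). Let \(V\) be deterministic and symmetric, with \(\|V\|\le C\) and \(c\le\im\mathfrak m_V(\zeta)\le C\) for \(|\re\zeta|\le r\) and \(g\le\im\zeta\le10\). Let \(\Gamma\) be a GOE matrix of time \(t\). Let \(\omega=\omega(\zeta)\) be the solution of \(\omega=\zeta+t\,\mathfrak m_V(\omega)\) in the upper half plane, extended continuously to real \(\zeta\).
\begin{itemize}
\item[(a)] \textup{\cite[Theorem~2.1]{BHY}} For deterministic real \(u\), \(|\re\zeta|\le r/2\), and \(n^{-1+\sigma}\le\im\zeta\le1/2\),
\[
u^\top\{(V+\Gamma-\zeta)^{-1}-(V-\omega)^{-1}\}u\prec(n\im\zeta)^{-1/2}\,\im u^\top(V-\omega)^{-1}u .
\]
\item[(b)] \textup{\cite[Theorem~2.2]{LSY}} For real \(|\zeta|\le r/2\), the eigenvalues of \(V+\Gamma\) have GOE statistics at \(\zeta\) with intensity \(n\pi^{-1}\im\mathfrak m_V(\omega)\).
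\end{itemize}
\end{theorem}

Part (b) holds along every admissible sequence, and hence uniformly in \(V\). We record that for \(|\re\zeta|\le r/2\),
\begin{equation}\label{eq:omega}
|\omega-\zeta|\le\sqrt t,\qquad \im\omega\ge g .
\end{equation}
Indeed, the equation gives \(|\mathfrak m_V(\omega)|^2\le\im\mathfrak m_V(\omega)/\im\omega\le1/t\). The middle expression decreases as \(\im\omega\) increases, and it is at least \(c/g>1/t\) when \(\im\omega=g\).

The next input is needed only for Theorems~\ref{thm:general} and~\ref{thm:local}.

\begin{theorem}[Anisotropic law \cite{KY}]\label{thm:KY}
Assume (N1) and (N2). Let \(z=x+iy\), where \(x\ge\tau\) is a bulk energy for \(\Sigma\) and \(n^{-1+\varepsilon}\le y\le1\). With \(m=m_\Sigma(z)\), put
\[
\cG=\begin{pmatrix}-zI&X\\X^\top&-I\end{pmatrix}^{-1},\qquad
\Pi=\begin{pmatrix}-z^{-1}(I+m\Sigma)^{-1}&0\\0&zmI\end{pmatrix}.
\]
Then \(u^\top(\cG-\Pi)v\prec(ny)^{-1/2}\) for deterministic unit vectors \(u,v\in\R^{p+n}\).
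\end{theorem}

This is the bulk case of \cite[Section~3]{KY}, with the blocks rescaled. Rectangular \(A\) is treated in Section~11 of that paper. On a given spectral domain, the law there requires a bound on \((I+m\Sigma)^{-1}\) and stability of \(f_\Sigma(m)=z\). In the bulk, both come from a lower bound on the density. Here Lemma~\ref{lem:density} gives \(\varrho_\Sigma\ge c\) near \(x\), so that \(|m|\le C\), \(\im m\ge c\), and \(\im(zm)\ge c\) on the whole domain. The computation in its proof then gives \(|f_\Sigma'(m)|\ge c\). Part (b) of the lemma shows that the spectrum of \(\Sigma\) is not concentrated at zero.

We also use matrix concentration \cite{Tropp}. For symmetric \(A_i\) and independent standard normal \(\gamma_i\), one has \(\|\sum\gamma_iA_i\|\prec\|\sum A_i^2\|^{1/2}\). This inequality and the matrix Bernstein inequality give the following bounds. If \(W\) has i.i.d.\ \(N(0,1/n)\) entries and dimensions \(O(n)\), and \(P,Q,\Omega\) are deterministic with \(0\preceq\Omega\preceq CI\), then
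\begin{align}
\|PWQ\|&\prec n^{-1/2}(\|P\|\|Q\|_\F+\|P\|_\F\|Q\|),\label{eq:lin}\\
\|P(W^\top\Omega W-n^{-1}\tr\Omega)P^\top\|&\prec n^{-1/2}\|P\|\|P\|_\F+n^{-1}\|P\|_\F^2 .\label{eq:quad}
\end{align}
Finally, let \(B_{\mu\nu}\), \(1\le\mu,\nu\le n\), be symmetric matrices of dimension \(O(n)\) with \(\sum_{\mu,\nu}B_{\mu\nu}=0\). For a uniform random permutation \(\varpi\), \cite[Corollary~10.3]{MJCFT} gives
\begin{equation}\label{eq:perm}
\Bigl\|\sum_\mu B_{\mu\varpi(\mu)}\Bigr\|\prec
\Bigl\|\frac1n\sum_{\mu,\nu}B_{\mu\nu}^2\Bigr\|^{1/2}+\max_{\mu,\nu}\|B_{\mu\nu}\| .
\end{equation}

All resolvents below are Lipschitz in \(z\) with polynomial constants. High probability bounds at each \(z\) therefore hold simultaneously in \(z\), by a union bound over a grid.

\section{Proof of Theorem~\ref{thm:gauss}}

Put \(a=1/50\). We first prove universality for any data matrix that has a small Gaussian component and a regular spectrum on a coarse scale.

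\begin{proposition}\label{prop:divisible}
Let \(p\le Cn\), \(0<E\le C\), and \(n^{-1+2a}\le t\le n^{-2a}\). Let \(B\) be deterministic with \(0\preceq B\preceq I\). Let \(Z_0\) be a random \(p\times n\) matrix, and let \(W\) be independent of it with i.i.d.\ \(N(0,1/n)\) entries. Put
\[
D_0=E\diag(Z_0Z_0^\top+tB^2),\qquad \cC_0=Z_0^\top D_0^{-1}Z_0 .
\]
Assume the following.
\begin{itemize}
\item[(i)] \(\|D_0-I\|\prec n^{-1/2}\) and \(\|(I-B)Z_0\|\prec n^{-a}\).
\item[(ii)] For a deterministic \(m_*\) with \(|m_*|\le C\) and \(\im m_*\ge c\), with high probability
\[
|\mathfrak m_{\cC_0}(z)-m_*|\le C(|z-1|+n^{-a})\qquad\text{for }|z-1|\le c,\ \im z\ge tn^{-a}.
\]
\end{itemize}
Then the eigenvalues of the Gram matrix of the normalized rows of \(Z_0+\sqrt t\,BW\) have GOE statistics at \(E\) with intensity \(n\im m_*/(\pi E)\).
\end{proposition}

\subsection{One Gaussian step and the Cayley transform}

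Let \(Z\) be a deterministic \(p\times n\) matrix with rows \(z_i^\top\). Let \(D\) be diagonal, with
\begin{equation}\label{eq:stephyp}
E\diag(ZZ^\top)\preceq D,\qquad \|D-I\|\prec n^{-1/2},\qquad \|(I-B)Z\|\prec n^{-a}.
\end{equation}
For \(n^{-1}\le s\le n^{-2a}\), define
\begin{gather*}
Z_+=Z+\sqrt s\,BW,\qquad D_+=D+E\diag(Z_+Z_+^\top-ZZ^\top-sB^2),\\
\cC=Z^\top D^{-1}Z,\qquad \cC_+=Z_+^\top D_+^{-1}Z_+ .
\end{gather*}
For \(1/2\le x\le2\) and \(s\le\eta\le1\), put\[
T=\sqrt{2x}\,(\cC+x)^{-1/2},\qquad V=2x\,\frac{\cC-x}{\cC+x},\qquad L=L_{0,\eta}[V].
\]
These matrices commute, and
\begin{equation}\label{eq:cayley}
T(\cC-x)T=V,\qquad T^2=I-\frac V{2x},\qquad L\asymp I+(|\cC-x|+\eta)^{-1}.
\end{equation}
The norms of \(V\), \(T\), and \(ZT\) are bounded, however large \(Z\) is.

\begin{lemma}\label{lem:step}
Assume \eqref{eq:stephyp}, \(\tr L\prec n\), and \(\max_i|L^{1/2}Tz_i|^2\prec n^{1-a}\). Then \(\|D_+-D\|\prec\sqrt{s/n}\). On an enlarged probability space there are a GOE matrix \(\Gamma\) of time \(2xs\) and a deterministic \(\beta\in[0,Cs]\) such that
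\begin{equation}\label{eq:step}
T\cC_+T=T\cC T+\Gamma+\beta T^2+\cE,\qquad
\|\cE\|_L\prec n^{-a/2},\qquad \|\Gamma\|_L\prec\sqrt{s/\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Put \(\widetilde Z=D^{-1/2}Z\), \(K=BD^{-1}Z-\widetilde Z\), and \(\Omega=BD^{-1}B\). Then
\[
\cC_+-\cC=\sqrt s(\widetilde Z^\top W+W^\top\widetilde Z)+\sqrt s(K^\top W+W^\top K)
+sW^\top\Omega W+Z_+^\top(D_+^{-1}-D^{-1})Z_+ .
\]
We conjugate each term by \(T\) and use \(\|L\|\le C/\eta\).

\emph{First term.} Work in an eigenbasis of \(\cC\), with eigenvalues \(\lambda_k\), and put \(\theta_k=(\lambda_k-x)/(\lambda_k+x)\). The entries \((\widetilde Z^\top W)_{kl}\) are independent \(N(0,\lambda_k/n)\). So the conjugated term \(\widetilde\Gamma\) has independent Gaussian entries, up to symmetry, with variances
\[
\frac sn\,\frac{4x^2(\lambda_k+\lambda_l)}{(\lambda_k+x)(\lambda_l+x)}(1+\delta_{kl})
=\frac{2xs}n(1-\theta_k\theta_l)(1+\delta_{kl}).
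\]
We may write \(\widetilde\Gamma_{kl}=(1-\theta_k\theta_l)^{1/2}\Gamma_{kl}\), with \(\Gamma\) a GOE matrix of time \(2xs\). Now \(|(1-\theta_k\theta_l)^{1/2}-1|\le|\theta_k\theta_l|\) and \(L_{kk}\le C/|\theta_k|\). The entries of \(L^{1/2}(\widetilde\Gamma-\Gamma)L^{1/2}\) thus have variances at most \(Cs/n\), and \(\|\widetilde\Gamma-\Gamma\|_L\prec\sqrt s\). The bound on \(\|\Gamma\|_L\) follows from \eqref{eq:lin}.

\emph{Second term.} We have
\[
K=(B-I)Z+B(D^{-1}-I)Z+(I-D^{-1/2})Z,
\]
so \(\|KT\|\prec n^{-a}\). By \eqref{eq:lin}, the contribution to \(\|\cE\|_L\) is \(O_\prec(n^{-a}\sqrt{s/\eta})\).

\emph{Third term.} Take \(\beta=sn^{-1}\tr\Omega\). By \eqref{eq:quad}, the centered part contributes \(O_\prec(s\eta^{-1/2})=O_\prec(\sqrt s)\).

\emph{Fourth term.} Put \(\gamma_i=E\sqrt s\,(ZW^\top B)_{ii}\). This Gaussian vector has covariance matrix \(E^2(s/n)(ZZ^\top\circ B^2)\), where \(\circ\) is the entrywise product. Schur's inequality says that \(\|P\circ Q\|\le\max_iP_{ii}\|Q\|\) for \(P,Q\succeq0\). With \eqref{eq:stephyp}, it bounds the norm of the covariance by \(Cs/n\). Also
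\[
D_+-D=2\diag(\gamma)+O_\prec(sn^{-1/2}),
\]
which proves the first claim. Up to an error of operator norm \(O_\prec(sn^{-1/2})\), the conjugated fourth term is therefore
\[
-2\sum_i\gamma_iD_{ii}^{-2}\,Tz_iz_i^\top T .
\]
The error has \(\|\cdot\|_L\prec n^{-1/2}\). After conjugation by \(L^{1/2}\), the sum is a Gaussian series whose matrix variance has norm at most
\[
\frac{Cs}n\max_i|L^{1/2}Tz_i|^2\,\|L^{1/2}TZ^\top\|^2\prec\frac s\eta\,n^{-a}\le n^{-a}.
\]
It contributes \(O_\prec(n^{-a/2})\), as required.
\end{proof}

\subsection{Iteration down to the eigenvalue spacing}

Fix \(0<\varepsilon\le a/20\) and \(J=20/a\). Choose a geometric sequence \(s_1\ge\cdots\ge s_J\) with sum \(t\) and \(s_J\asymp n^{-1+2\varepsilon}\). Then \(s_1\asymp t\) and \(s_j/s_{j+1}\le n^{a/10}\). With independent copies \(W_j\) of \(W\), set
\[
Z_j=Z_{j-1}+\sqrt{s_j}\,BW_j,\qquad
D_j=E\diag\Bigl(Z_jZ_j^\top+\sum_{l>j}s_lB^2\Bigr),\qquad
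\cC_j=Z_j^\top D_j^{-1}Z_j .
\]
Each passage from \(j-1\) to \(j\) is the step just described, and \eqref{eq:stephyp} holds at every stage. In law, the nonzero eigenvalues of \(E\cC_J\) are those of the Gram matrix in Proposition~\ref{prop:divisible}. Put
\[
\eta_j=n^\varepsilon s_j,\qquad g_j=n^{-\varepsilon}s_{j+1},\qquad G_j(z)=(\cC_j-z)^{-1}.
\]

\begin{lemma}\label{lem:iterate}
For \(0\le j<J\) there are constants \(c_j,C_j\) such that, with high probability, for \(|z-1|\le c_j\) and \(\im z\ge g_j\),
\begin{equation}\label{eq:induct}
|\mathfrak m_{\cC_j}(z)-m_*|\le C_j(|z-1|+n^{-\varepsilon/3}),\qquad
\|\diag(Z_jG_j(z)Z_j^\top)\|\prec n^{1-a}.
\end{equation}
\end{lemma}

\begin{proof}
For \(j=0\), use (ii) and \(\|Z_0G_0Z_0^\top\|\le C/g_0\). Assume \eqref{eq:induct} at stage \(j-1\), and condition on \(Z_{j-1}\). We use the notation of Lemma~\ref{lem:step}, with \(s=s_j\) and \(x\) sufficiently close to \(1\). Write \(G=G_{j-1}\) and \(G_+=G_j\).

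We first check the hypotheses of that lemma. For \(\eta\ge g_{j-1}\), \eqref{eq:cayley} gives
\[
L\preceq C(I+\mathcal I),\qquad TLT\preceq C\{(I+\cC)^{-1}+\mathcal I\},\qquad
\mathcal I=\int_\eta^{\max(\eta,c_{j-1}/2)}\im G(x+iy)\frac{\dd y}y .
\]
Since \(z_i^\top(I+\cC)^{-1}z_i\le C\), the hypotheses follow from \eqref{eq:induct}.

Next we check the hypotheses of Theorem~\ref{thm:GOE}. With \(z'=x(2x+\omega)/(2x-\omega)\), direct calculation gives, for nonreal \(\omega\),
\begin{equation}\label{eq:mobius}
T(V-\omega)^{-1}T=\frac{2x}{2x-\omega}\,G(z'),\qquad
\mathfrak m_V(\omega)=\frac{1+(z'+x)\mathfrak m_{\cC}(z')}{2x-\omega}.
\end{equation}
For small \(|\omega|\) we have \(z'=x+O(|\omega|)\) and \(\im z'\ge\im\omega/2\). Hence, when \(\im\omega\ge2g_{j-1}\),
\begin{equation}\label{eq:mV}
\im\mathfrak m_V(\omega)=\im m_*+O(|\omega|+|x-1|+n^{-\varepsilon/3}).
\end{equation}
For \(c\le\im\omega\le10\) and \(|\re\omega|\le1\), the bound \(\|V\|\le4\) gives \(\im\mathfrak m_V(\omega)\asymp1\). So Theorem~\ref{thm:GOE} applies to \(V+\Gamma\), with \(g=2g_{j-1}\) and \(r=n^{-a/2}\).

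Now let \(z=x+iy\). If \(y\ge\eta_j\), take \(\eta=y\). Then \(\|\Gamma+\beta T^2+\cE\|_L\prec n^{-\varepsilon/2}\), while \(\{T(\cC-z)T\}^{-1}=L^{1/2}O(1)L^{1/2}\). The Neumann series gives
\begin{equation}\label{eq:large}
G_+(z)=G(z)+TL^{1/2}O_\prec(n^{-\varepsilon/2})L^{1/2}T .
\end{equation}
Here and below, an \(O\) term between matrices denotes a matrix with that operator norm.

If \(g_j\le y<\eta_j\), take \(\eta=\eta_j\) and put \(\zeta=z-x-\beta\). By \eqref{eq:cayley} and \eqref{eq:step},
\begin{equation}\label{eq:pencil}
T(\cC_+-z)T=V+\Gamma-\zeta+\cE',\qquad
\cE'=\cE+\frac{\zeta V}{2x},\qquad \|\cE'\|_L\prec n^{-a/2}.
\end{equation}
Lemma~\ref{lem:perturb}(a) gives \(L_{0,\eta}[V+\Gamma]\preceq2L\). By \eqref{eq:factor}, it follows that \((V+\Gamma-\zeta)^{-1}=L^{1/2}O(\eta/y)L^{1/2}\). Since \(\eta/y\le n^{a/5}\),
\begin{equation}\label{eq:small}
G_+(z)=T(V+\Gamma-\zeta)^{-1}T+TL^{1/2}O_\prec(n^{-a/10})L^{1/2}T .
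\end{equation}
Apply Theorem~\ref{thm:GOE}(a) to the columns of \(T\) and to the vectors \(Tz_i\). By \eqref{eq:mobius}, the first term of \eqref{eq:small} is replaced in these quadratic forms by \((1+O(|\omega|))G(z')\), with relative error \(O_\prec(n^{-\varepsilon/2})\). By \eqref{eq:omega}, \(|\omega|\le Cn^{-a}\) and \(\im z'\ge g_{j-1}\), so the induction hypothesis applies at \(z'\).

In both cases we obtain the first bound in \eqref{eq:induct}, and also \(z_i^\top G_+z_i\prec n^{1-a}\) for the old rows. A new row is \(z_i+h_i\) with \(|h_i|^2\prec s\). Since \(|G_+z_i|^2=y^{-1}\im z_i^\top G_+z_i\) and \(s/y\le n^{a/5}\), the same bound holds for the new rows.
\end{proof}

\subsection{The last step}

\begin{proof}[Proof of Proposition~\ref{prop:divisible}]
Fix \(k\) and a smooth \(\varphi\) in \eqref{eq:univ}. Condition on \(Z_{J-1}\) in a high probability event where Lemma~\ref{lem:iterate} holds. Take \(x=1\) and \(\eta=\eta_J\asymp n^{-1+3\varepsilon}\). As in the preceding proof, Lemma~\ref{lem:step} and Theorem~\ref{thm:GOE} apply. Identity \eqref{eq:pencil} and its error bound hold simultaneously for all real \(z=1+\delta\) with \(|\delta|\le2\eta\).

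Let \(\mu_l=\lambda_l(V+\Gamma)\). By Sylvester's law of inertia and Lemma~\ref{lem:perturb}(b), the number \(\lambda_l(\cC_J)-1-\delta\) has the same sign as
\[
\mu_l+\beta-\delta+O_\prec\bigl(n^{-a/2}(|\mu_l|+\eta)\bigr).
\]
If \(|\mu_l|\le\eta\), choose \(\delta\) slightly above and slightly below \(\mu_l+\beta\). This gives
\[
\lambda_l(\cC_J)-1=\mu_l+\beta+O_\prec(n^{-a/2}\eta).
\]
If \(|\mu_l|>\eta\), choosing \(\delta=\pm\eta/2\) gives \(|\lambda_l(\cC_J)-1|\ge\eta/2\). The number of \(l\) with \(|\mu_l|\le\eta\) is at most \(C\eta\tr L\prec n^{3\varepsilon}\).

The sums in \eqref{eq:univ} for \(\cC_J\) at \(1\) and for \(V+\Gamma\) at \(-\beta\) therefore differ by \(O_\prec(n^{3(k+1)\varepsilon-a/2})\). This tends to zero when \(\varepsilon\) is small. Both sums are \(O(n^k)\), so the exceptional events do not affect their expectations.

By Theorem~\ref{thm:GOE}(b), \eqref{eq:omega}, and \eqref{eq:mV}, the eigenvalues of \(V+\Gamma\) have GOE statistics at \(-\beta\) with intensity \((1+o(1))n\im m_*/\pi\). Multiplying the eigenvalues of \(\cC_J\) by \(E\) completes the proof.
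\end{proof}

\subsection{Completion for an arbitrary Gaussian population}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Centering a Gaussian sample removes one degree of freedom. By Lemma~\ref{lem:density}(a), we may write \(n\) for \(n-1\). Then \(\Rhat\) has the law of the Gram matrix of the normalized rows of \(\Sigma^{1/2}W\), where \(\Sigma=R/E\). Put
\[
t=n^{-2a},\qquad B^2=\frac\Sigma{\Sigma+t},\qquad \Sigma_0=\Sigma-tB^2=\frac{\Sigma^2}{\Sigma+t}.
\]
In law, \(\Sigma^{1/2}W=Z_0+\sqrt t\,BW\), with \(Z_0=\Sigma_0^{1/2}W_0\) and \(W_0\) an independent copy of \(W\). The matrix \(D_0\) has mean \(I\), and chi square concentration gives \(\|D_0-I\|\prec n^{-1/2}\). Moreover,
\[
\|(I-B)\Sigma_0^{1/2}\|\le\sup_{\sigma\ge0}\frac{t\sqrt\sigma}{\sigma+t}\le\sqrt t .
\]
Thus (i) holds.

For (ii), take \(m_*=m_\Sigma(1)\), \(|z-1|\le c\), and \(y=\im z\ge n^{-3a}\). The eigenvalues of \(\cC_0\) and \(Z_0^\top Z_0\) agree up to factors \(1+O_\prec(n^{-1/2})\). Their Stieltjes transforms differ by \(O_\prec(n^{-1/2}y^{-2})\), so it suffices to study \(m_n=\mathfrak m_{Z_0^\top Z_0}(z)\).

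Write \(Z_0^\top Z_0=\sum_i\sigma_iw_iw_i^\top\), where the \(\sigma_i\) are the eigenvalues of \(\Sigma_0\) and the \(w_i\) are independent \(N(0,I/n)\). Since \(\Sigma_0\preceq\Sigma\), Lemma~\ref{lem:density}(b) and the rank inequality show that at least \(cn\) eigenvalues of this matrix are at most \(C\), with high probability. Hence \(\im m_n\ge cy\). The rank one resolvent formula gives
\[
1+zm_n=\frac1n\sum_i\frac{\sigma_iq_i}{1+\sigma_iq_i},\qquad
q_i=w_i^\top\Bigl(\sum_{l\ne i}\sigma_lw_lw_l^\top-z\Bigr)^{-1}w_i
=m_n+O_\prec(n^{-1/2}y^{-1}).
\]
The derivative of \(q\mapsto\sigma q/(1+\sigma q)\) has modulus at most \(|q|/(\im q)^2\), for every \(\sigma\ge0\). This is at most \(Cy^{-3}\) between \(q_i\) and \(m_n\). Replace \(q_i\) by \(m_n\) and divide by \(m_n\) to obtain
\[
\widetilde z:=f_{\Sigma_0}(m_n)=z+O_\prec(n^{-1/2}y^{-5})=z+O_\prec(n^{-1/5}).
\]
In particular \(\im\widetilde z>0\), so uniqueness gives \(m_n=m_{\Sigma_0}(\widetilde z)\). Since \(\|\Sigma_0-\Sigma\|\le t\), Lemma~\ref{lem:density}(a) proves (ii). Proposition~\ref{prop:divisible} applies, with intensity \(n\im m_*/(\pi E)=n\varrho_R(E)\).
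\end{proof}

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:local}}

In this section put
\[
D=I+\diag(S-MM^\top-\Sigma).
\]
Under our normalization this equals \(\diag(S)\). The estimates \eqref{eq:iso}--\eqref{eq:averaged} use only (N1)--(N3) and \(\diag(MM^\top)\preceq I\), so they also apply to the auxiliary model in Section~\ref{sec:completion}. Standard moment bounds give \(\|X\|\prec1\) and \(\|D-I\|\prec n^{-1/2}\). A Greek subscript on a matrix denotes a column.

\subsection{The normalization is small relative to the resolvent}

Fix a bulk energy \(x\ge\tau\) and \(n^{-1+\varepsilon}\le\eta\le1\). Put \(\psi=(n\eta)^{-1/5}\) and \(L_0=L_{x,\eta}[XX^\top]\). With \(G_0=(XX^\top-z)^{-1}\), the blocks of \(\cG\) are \(G_0\), \(G_0X\), \(X^\top G_0\), and \(X^\top G_0X-I\). Theorem~\ref{thm:KY} and \eqref{eq:L} therefore give
\begin{equation}\label{eq:iso}
|L_0^{1/2}u|\prec1,\qquad |L_0^{1/2}Xv|\prec1
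\end{equation}
for deterministic unit vectors \(u,v\).

\begin{proposition}\label{prop:form}
\(\|D-I\|_{L_0}\prec\psi\).
\end{proposition}

\begin{proof}
Since \(MH=M\),
\[
D-I=\diag(XX^\top-\Sigma)+2\diag(MX^\top)-\diag(Xee^\top X^\top).
\]
The first term is bounded in Lemma~\ref{lem:cumulant} of the appendix. The third has entries \(O_\prec(n^{-1})\), so it contributes \(O_\prec((n\eta)^{-1})\).

For the second, permute the columns of \(X\) uniformly at random. This changes neither the law of \(X\) nor the matrix \(L_0\). Conditionally on \(X\), apply \eqref{eq:perm} to
\[
B_{\mu\nu}=L_0^{1/2}\diag(M_\mu\circ X_\nu)L_0^{1/2}.
\]
These matrices sum to zero because \(Me=0\). By Schur's inequality and \eqref{eq:iso},
\begin{align*}
\Bigl\|\sum_{\mu,\nu}B_{\mu\nu}^2\Bigr\|
&=\|L_0^{1/2}(L_0\circ MM^\top\circ XX^\top)L_0^{1/2}\|\prec\eta^{-1},\\
\|B_{\mu\nu}\|_\F^2&\le\|L_0\circ L_0\|\,|M_\mu\circ X_\nu|^2\prec(n\eta)^{-1}.
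\end{align*}
The second term thus contributes \(O_\prec((n\eta)^{-1/2})\).
\end{proof}

\subsection{Factors, centering, and the local law}

\begin{lemma}\label{lem:finite}
Let \(L_1=L_{x,\eta}[S]\). Then \(L_1\preceq O_\prec(1)L_0\) and \(|L_1^{1/2}Z_\mu|\prec1\).
\end{lemma}

\begin{proof}
Let \(z=x+iy\) with \(\eta\le y\le1\), and put \(G_1=(S-z)^{-1}\). For \(K>0\), consider
\[
\cG_K=\begin{pmatrix}-zI&X+M\\(X+M)^\top&-I-Kee^\top\end{pmatrix}^{-1}.
\]
As \(K\to\infty\), its diagonal blocks tend to \(G_1\) and \(Z^\top G_1Z-H\). We have \(\cG_K^{-1}=\cG^{-1}+U\Theta U^\top\), where \(\Theta\) is real symmetric and \(U\) has \(O_\prec(1)\) deterministic orthonormal columns, independent of \(K\).

Put \(\mathcal A=U^\top\cG U\). If \(\Sigma\succeq\tau I\), then \(\im\Pi\succeq cI\), because \(\im(zm)\ge c\). If \(M=0\), then \(U\) is the single vector \((0,e)\), and only the lower block of \(\Pi\) is needed. In both cases Theorem~\ref{thm:KY} gives \(\im\mathcal A\succeq cI\) with high probability.

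It follows that \(\|\Theta(I+\mathcal A\Theta)^{-1}\|\le1/c\), whatever the size of \(\Theta\). Indeed, if \(v=\Theta w\) and \(u=w+\mathcal Av\), then \(\im(v^*u)=v^*(\im\mathcal A)v\ge c|v|^2\). The resolvent identity reads
\[
\cG_K=\cG-\cG U\,\Theta(I+\mathcal A\Theta)^{-1}U^\top\cG .
\]
The upper part of each column of \(\cG U\) has the form \(G_0(u+Xv)\), with deterministic \(|u|,|v|\le1\). By \eqref{eq:factor} and \eqref{eq:iso}, we get \(G_1=L_0^{1/2}O_\prec(1)L_0^{1/2}\). The lower block gives \(Z_\mu^\top G_1Z_\mu\prec1\). Integrate in \(y\) and use \(|Z_\mu|\prec1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Proposition~\ref{prop:form} and Lemma~\ref{lem:finite} give \(\|D-I\|_{L_1}\prec\psi\), which implies \eqref{eq:intro}. By Lemma~\ref{lem:perturb}(a), for \(z=x+i\eta\),
\begin{equation}\label{eq:compare}
(S-zD)^{-1}=(S-z)^{-1}+L_1^{1/2}O_\prec(\psi)L_1^{1/2},\qquad L_{x,\eta}[S,D]\preceq2L_1 .
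\end{equation}
Now \((\Rhat-z)^{-1}=D^{1/2}(S-zD)^{-1}D^{1/2}\) and \(|L_1^{1/2}(D^{1/2}-I)u|\prec(n\eta)^{-1/2}\). This proves (b), and also \(u^\top(\Rhat-z)^{-1}u\prec1\). Taking imaginary parts, with \(\eta=n^{-1+\varepsilon}\) and \(x\) in an \(\eta\)-net of \(\mathcal B\), proves (c).

For (a), choose \(x\) in this net within \(\eta\) of \(\lambda_k(S)\), and put \(\lambda=\lambda_k(\Rhat)\). Then \(\lambda\le C\). By Sylvester's law, \(\lambda_k(S-\lambda(D-I))=\lambda\). Lemma~\ref{lem:perturb}(b) gives \(|\lambda-\lambda_k(S)|\prec\psi\eta\le n^{-1+\varepsilon}\), and \(\varepsilon\) is arbitrary.
\end{proof}

The difference \(S-XX^\top\) has rank \(O_\prec(1)\), so the traces of the two resolvents differ by \(O_\prec(1/\eta)\). Sum the diagonal entries in \eqref{eq:compare} and in Theorem~\ref{thm:KY}. Passing to the \(n\times n\) matrix with the same nonzero eigenvalues and using \(f_\Sigma(m)=z\), we obtain
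\begin{equation}\label{eq:averaged}
\mathfrak m_{Z^\top D^{-1}Z}(z)=m_\Sigma(z)+O_\prec((n\im z)^{-1/5}).
\end{equation}

\subsection{Inserting a Gaussian component}

We use the cumulant expansion \cite{KKP,HK}. If \(\xi\) is centered with cumulants \(\kappa_s\), and \(g\) is smooth, then
\begin{equation}\label{eq:cum}
\E\,\xi g(\xi)=\sum_{s=1}^\ell\frac{\kappa_{s+1}}{s!}\E g^{(s)}(\xi)
+O\Bigl(\E\Bigl[(|\xi|+\|\xi\|_{\ell+2})^{\ell+2}\sup_{|h|\le|\xi|}|g^{(\ell+1)}(h)|\Bigr]\Bigr).
\end{equation}
The identity is exact for polynomials of degree \(\ell\), and the error bound comes from Taylor's formula at zero. Let \(a_l\) be the \(l\)th column of \(A\). Put \(Y^u=\sqrt{1-u}\,Y+\sqrt u\,W\), where \(W\) is an independent \(p'\times n\) matrix with i.i.d.\ \(N(0,1/n)\) entries. Every \(Y^u\) satisfies (N1), uniformly in \(u\).

\begin{lemma}\label{lem:flow}
Under the assumptions of Theorem~\ref{thm:general}, fix \(\varphi_1,\ldots,\varphi_k\in C_c^\infty(\R)\), and put
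\[
F(Y)=\prod_{j=1}^k\tr\varphi_j\bigl(n\varrho_\Sigma(E)(\Rhat-E)\bigr).
\]
Then \(\E F(Y^u)-\E F(Y)\to0\) for \(u=n^{-3/5}\).
\end{lemma}

\begin{proof}
Replace each \(D_{ii}\) by a smooth function of it that takes values in \([1/2,2]\), has bounded derivatives, and equals the identity on \([3/4,5/4]\). This changes nothing with high probability. It makes the derivatives of \(F\) polynomially bounded in \(n\) and \(\|Y\|\), so exceptional events can be ignored.

Take \(\eta=n^{-1+\varepsilon}\) and \(L=L_{E,\eta}[S,D]\). By \eqref{eq:iso}, Lemma~\ref{lem:finite}, and \eqref{eq:compare}, we have \(|L^{1/2}v|\prec1\) when \(v\) is \(a_l\), \(Z_\mu\), or a coordinate vector. Let \(\partial=\partial/\partial Y_{l\mu}\). Then
\[
\partial S=a_lZ_\mu^\top+Z_\mu a_l^\top,\qquad
\partial^2S=2(1-n^{-1})a_la_l^\top,\qquad \partial^3S=0,
\]
and the derivatives of \(D\) are the diagonals of these matrices. For each such derivative \(P\), the trace norm of \(L^{1/2}PL^{1/2}\) is \(O_\prec(1)\). For diagonal \(P\), this follows from the bound \(\sum_i|P_{ii}|L_{ii}\). By Lemma~\ref{lem:perturb}(a), all these estimates persist when \(Y_{l\mu}\) is changed by \(O_\prec(n^{-1/2})\).

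For \(z=E+w/n\) with \(|w|\le C\), \eqref{eq:factor} now gives
\[
\partial^h\log\det(S-zD)\prec(n^\varepsilon/|\im w|)^h,\qquad h=1,2,3 .
\]
We have \(\tr(n(\Rhat-E)-w)^{-1}=-\partial_w\log\det(S-zD)\). By Cauchy's estimate in \(w\), the first three \(\partial\)-derivatives of this trace are \(O_\prec(n^{3\varepsilon}|\im w|^{-4})\). Insert this bound in the Helffer--Sj\"ostrand formula
\[
\varphi(\lambda)=\frac1\pi\int_{\mathbb C}\frac{\bar\partial\widetilde\varphi(w)}{\lambda-w}\dd^2w,
\]
with a compactly supported extension satisfying \(|\bar\partial\widetilde\varphi(w)|\le C|\im w|^4\). The first three derivatives of each factor of \(F\) are then \(O_\prec(n^{3\varepsilon})\). Each factor itself is at most \(C\eta\tr L\prec n^\varepsilon\) in modulus. As \(\varepsilon\) is arbitrary, \(\partial^3F\prec1\), also after changing one entry as above. The same holds at every \(Y^u\).

Differentiate \(\E F(Y^u)\) in \(u\). Use Gaussian integration by parts for the entries of \(W\), and \eqref{eq:cum} with \(\ell=1\) for the entries of \(Y\). The terms \(\pm(2n)^{-1}\E\,\partial^2F\) cancel. Each of the \(O(n^2)\) remainders is \(O_\prec(n^{-3/2})\). Hence \(\E F(Y^u)-\E F(Y)\prec un^{1/2}=n^{-1/10}\).
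\end{proof}

\subsection{Completion for non-Gaussian data}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For a product test function, the sum in \eqref{eq:univ} is a linear combination of products of linear statistics, by inclusion and exclusion. By Lemma~\ref{lem:flow}, it suffices to prove the theorem for \(Y^u\) with \(u=n^{-3/5}\).

Put \(\delta=n^{-1/10}\) and \(t=u\delta\). Take \(B^2=\Sigma(\Sigma+\delta)^{-1}\) if \(M=0\), and \(B=I\) otherwise. In both cases \(\delta B^2\preceq\Sigma\) for large \(n\). In law,
\[
M+AY^uH=Z_0+\sqrt t\,BW_2H,\qquad
Z_0=M+\bigl(\sqrt{1-u}\,AY+\sqrt u\,(\Sigma-\delta B^2)^{1/2}W_1\bigr)H,
\]
where \(W_1,W_2\) are independent \(p\times n\) matrices with i.i.d.\ \(N(0,1/n)\) entries. The matrix \(Z_0\) satisfies (N1)--(N3) with a smaller \(\tau\). It has \(p'+p\) noise coordinates and noise covariance \(\Sigma'=\Sigma-tB^2\). Its matrix \(D\), as defined at the start of this section, is \(\diag(Z_0Z_0^\top+tB^2)\). Also \(\|(I-B)Z_0\|\prec\sqrt\delta\).

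Express the rows in an orthonormal basis of \(e^\perp\), and divide the data by \(\sqrt E\). This is the setting of Proposition~\ref{prop:divisible}, with \(n-1\) columns and Gaussian time \(t(n-1)/(nE)\asymp n^{-7/10}\). Its matrix \(D_0\) differs from \(D\) by \(O(t/n)\), so (i) holds.

For (ii), we need \(\im z\ge cn^{-18/25}\). On this scale, the difference between \(D_0\) and \(D\) changes the Stieltjes transform by \(O(n^{-1/4})\), and the error in \eqref{eq:averaged} is \(O_\prec(n^{-7/125})\). Both are \(O(n^{-a})\). By Lemma~\ref{lem:density}(a), energies near \(E\) are bulk energies for \(\Sigma'\), with a smaller \(\tau\). The same lemma and \eqref{eq:averaged} give (ii) with \(m_*=m_{\Sigma/E}(1)\). Proposition~\ref{prop:divisible} completes the proof.
\end{proof}

\section{Scope and discussion}

In the Gaussian model, the population enters the local limit only through the number \(\varrho_R(E)\). Strong factors can make the global fluctuations of the spectrum much larger \cite{ZhouYin}, but they do not change the local law of the eigenvalues. In our proof, their effect is absorbed in the conditioning on \(Z_{J-1}\), because Theorem~\ref{thm:GOE}(b) holds at a fixed energy. Proposition~\ref{prop:divisible} makes no independence assumption on the entries of \(Z_0\), so it may be useful for other sampling schemes.

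The results have three limitations. First, the bulk condition forces \(p\) to be comparable to \(n\), so the dilute regime of \cite{Zhao} is not covered. Edges and other points of small density are also excluded. Second, for non-Gaussian data we assume all moments, a bounded noise covariance, and a factor rank \(n^{o(1)}\). We do not obtain the full generality of Theorem~\ref{thm:gauss} there. Third, we do not claim that the exponent \(1/5\) in Theorem~\ref{thm:local}(b) is sharp. Parts (a) and (c), and the universality theorems, need only a positive exponent.

\appendix

\section{The quadratic part of the normalization}

\begin{lemma}\label{lem:cumulant}
With the notation of Proposition~\ref{prop:form}, the matrix \(\Delta=\diag(XX^\top-\Sigma)\) satisfies \(\|\Delta\|_{L_0}\prec\psi\).
\end{lemma}

\begin{proof}
Write \(L=L_0\), fix an even integer \(q\), and let \(e_i\) denote coordinate vectors. Put
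\[
N=L^{1/2}\Delta L^{1/2},\qquad Q=L(\Delta L)^{q-1},\qquad
\Phi=\tr N^q=\sum_{i,\mu}(X_{i\mu}^2-\Sigma_{ii}/n)Q_{ii}.
\]
We prove \(\E\Phi\prec n\psi^q\). The lemma then follows from Markov's inequality, since \(q\) is arbitrary. All quantities below are polynomially bounded in \(n\) and \(\|Y\|\), so high probability bounds can be used inside expectations.

\emph{Step 1: averaged derivatives.} Given \(\mu\), let \(\partial_w\) be the derivative with respect to \(X\) in the direction \(we_\mu^\top\). Consider a deterministic measure \(\mathsf m\) on tuples \((i,\mu,w_1,\ldots,w_d)\), where each \(w_j\) is a column of \(A\) or of \(\Sigma\). Call it \emph{admissible} if its marginals in \(i\) and in \(\mu\) are at most \(C/n\) at every point, and \(\int w_jw_j^\top\dd\mathsf m\preceq Cn^{-1}I\) for each \(j\). We claim that
\begin{equation}\label{eq:der}
\int|\partial_{w_1}\cdots\partial_{w_d}Q_{ii}|\dd\mathsf m\prec
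\sum_{j=1}^{\min(d+1,q)}\Bigl(\frac\Phi{n\eta}\Bigr)^{1-j/q}.
\end{equation}

Let \(\mathcal U\) be the list \(w_1,\ldots,w_d,X_\mu\). Each \(v\in\mathcal U\) satisfies \(|L^{1/2}v|\prec1\) and \(\int vv^\top\dd\mathsf m\preceq O_\prec(n^{-1})I\). Every derivative of \(XX^\top\) of positive order is a sum of boundedly many matrices \(vv'^\top\), with \(v,v'\in\mathcal U\). This has two consequences.

First, a derivative \(\Delta'\) of \(\Delta\) of positive order satisfies
\[
L^{1/2}\Delta'L^{1/2}=\sum_l\gamma_l\,(L^{1/2}e_l)(L^{1/2}e_l)^\top,\qquad
|\gamma_l|\le C\omega_l,\qquad \omega_l=\sum_{v\in\mathcal U}v_l^2 .
\]
Here \(\sum_l\omega_l\prec1\) and \(\int\omega_l\dd\mathsf m\prec n^{-1}\).

Second, write \(G_0(x+iy)=L^{1/2}U_yL^{1/2}\), where \(\|U_y\|\le C\) by \eqref{eq:factor}. Differentiate the resolvent in \eqref{eq:L}. For a derivative \(L'\) of \(L\) of positive order, \(L^{-1/2}L'L^{-1/2}\) is the imaginary part of a bounded number of integrals
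\[
\int_\eta^1\gamma(y)\,(U_yL^{1/2}v)(U_yL^{1/2}v')^\top\frac{\dd y}y,\qquad v,v'\in\mathcal U .
\]
The coefficient \(\gamma(y)\prec1\) is, up to a constant, a product of bilinear forms of \(G_0\) in vectors of \(\mathcal U\).

Apply the Leibniz rule to \(Q_{ii}\), and consider a term in which \(j-1\le d\) of the factors \(\Delta\) are differentiated. Substitute the two rank one expansions. The integral of the modulus of this term is bounded by \(O_\prec(1)\) times a bounded number of expressions
\[
\int\prod_s|g_s^\top N^{h_s}g_s'|\dd\widetilde{\mathsf m},\qquad \sum_sh_s=q-j .
\]
The measure \(\widetilde{\mathsf m}\) is \(\mathsf m\) multiplied by the weights \(\omega_l\) and the measures \(\dd y/y\). Its mass is \(O_\prec(1)\). Each vector \(g\) in the product is \(L^{1/2}e_i\), \(L^{1/2}e_l\), \(U_yL^{1/2}v\), or a complex conjugate of the last. Since \(\|L\|\le C/\eta\), each satisfies
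\[
|g|\prec1,\qquad \int gg^*\dd\widetilde{\mathsf m}\preceq O_\prec((n\eta)^{-1})I .
\]
Put \(\nu(g)=g^*N^qg\). Then \(\int\nu(g)\dd\widetilde{\mathsf m}\prec\Phi/(n\eta)\). By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{eq:segment}
|g^\top N^hg'|\prec\{\nu(g)\nu(g')\}^{h/(2q)},\qquad 0\le h\le q .
\end{equation}
H\"older's inequality now proves \eqref{eq:der}.

We also need one derivative \(\bar\partial_l\) in the direction \(a_le^\top\). The same expansion applies with \(X_\mu\) replaced by \(Xe\). There are now exactly two factors in the product, and each has \(L^{1/2}e_i\) at one end. At the other end, use \(\nu(g)\prec\Phi\). Then \eqref{eq:segment} and averaging over \(i\) give
\begin{equation}\label{eq:der2}
\frac1n\sum_{i,l}A_{il}^2\,|\bar\partial_lQ_{ii}|\prec
\sum_{j=1}^2\Bigl(\frac\Phi{\sqrt{n\eta}}\Bigr)^{1-j/q}.
\end{equation}

\emph{Step 2: two cumulant expansions.} Let \(\kappa_{s,l}\) be the cumulants of \(Y_{l\mu}\). They do not depend on \(\mu\), and they satisfy \(\kappa_{2,l}=1/n\) and \(|\kappa_{s,l}|\le C_sn^{-s/2}\). Define
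\[
\mathcal D_s=\sum_lA_{il}\frac{\kappa_{s+1,l}}{s!}\partial_{a_l}^s,\qquad
\mathcal D=\sum_{s=1}^\ell\mathcal D_s .
\]
By \eqref{eq:cum}, \(\E X_{i\mu}g=\E\mathcal Dg\) up to a remainder. Apply this to \(g=X_{i\mu}Q_{ii}\), and then to \(g=\mathcal DQ_{ii}\). Since \(\partial_{a_l}X_{i\mu}=A_{il}\), the term \(\Sigma_{ii}Q_{ii}/n\) cancels, and
\begin{equation}\label{eq:expand}
\E\Phi=\sum_{i,\mu}\E\mathcal D^2Q_{ii}
+\sum_{i,\mu,l}A_{il}^2\sum_{s=2}^\ell\frac{\kappa_{s+1,l}}{(s-1)!}\E\,\partial_{a_l}^{s-1}Q_{ii}
+O(n^{-q}).
\end{equation}

To justify the remainder, note that changing one entry of \(Y\) by \(O_\prec(n^{-1/2})\) changes \(XX^\top\) by \(O_\prec(n^{-1/2})\) in \(\|\cdot\|_L\). By Lemma~\ref{lem:perturb}(a), the bounds \(|L^{1/2}v|\prec1\) persist. Also \(\|N\|\prec n\). The expansion in Step~1 thus bounds every derivative of \(Q_{ii}\) of fixed order by \(O_\prec(n^q)\). The total remainder is \(O_\prec(n^{q+C-\ell/2})\), with \(C\) absolute, and we choose \(\ell\) large.

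We now identify the terms of \eqref{eq:expand}. The first cumulant operator is a single directional derivative, \(\mathcal D_1=n^{-1}\partial_{\Sigma e_i}\). For \(s\ge2\),
\[
\mathcal D_s=n^{-1}n^{-(s-2)/2}\sum_lO\Bigl(\frac{|A_{il}|}{\sqrt n}\Bigr)\partial_{a_l}^s .
\]
The weights \(|A_{il}|/\sqrt n\) have bounded row and column sums, as do the weights \(A_{il}^2\). Also \(\sum_la_la_l^\top=\Sigma\) and \(\sum_i(\Sigma e_i)(\Sigma e_i)^\top=\Sigma^2\) are bounded. Therefore \(\sum_{i,\mu}\mathcal D_s\mathcal D_{s'}Q_{ii}\) is bounded by \(Cn^{-(d-4)_+/2}\) times the left side of \eqref{eq:der}, for an admissible measure and \(d=s+s'\).

The terms with \(s\ge3\) in the second sum of \eqref{eq:expand} obey the same bound with \(d=s-1\). For \(s=2\), use \(\sum_\mu\partial_{a_l}=\sqrt n\,\bar\partial_l\). That term is bounded by a constant times the left side of \eqref{eq:der2}.

\emph{Step 3: closing the estimate.} We have \((n\eta)^{-1}=\psi^5\), \(n^{-1/2}\le\psi\le1\), and \(n\eta\le n\). For \(j\le d+1\), it follows that
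\[
n^{-(d-4)_+/2}(n\eta)^{-1+j/q}\le\psi^{(j-5)_++5}\,n^{j/q}\le(n\psi^q)^{j/q}.
\]
For \(j\le2\), likewise, \((n\eta)^{-(1-j/q)/2}\le(n\psi^q)^{j/q}\). By Jensen's inequality, for every \(\varepsilon'>0\) and large \(n\),
\[
\E\Phi\le n^{\varepsilon'}\sum_{j=1}^q(n\psi^q)^{j/q}(\E\Phi)^{1-j/q}+Cn^{-q}.
\]
Since \(n\psi^q\ge n^{-q}\), this gives \(\E\Phi\le C_qn^{q\varepsilon'}n\psi^q\), as required.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BPZ} Z.~Bao, G.~Pan, and W.~Zhou. Tracy--Widom law for the extreme eigenvalues of sample correlation matrices. \emph{Electron. J. Probab.} 17, 2012.

\bibitem{BHY} P.~Bourgade, J.~Huang, and H.-T. Yau. Eigenvector statistics of sparse random matrices. \emph{Electron. J. Probab.} 22, 2017.

\bibitem{BY} P.~Bourgade and H.-T. Yau. The eigenvector moment flow and local quantum unique ergodicity. \emph{Comm. Math. Phys.} 350, 2017.

\bibitem{ElKaroui} N.~El Karoui. Concentration of measure and spectra of random matrices: applications to correlation matrices, elliptical distributions and beyond. \emph{Ann. Appl. Probab.} 19, 2009.

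\bibitem{ESYY} L.~Erd\H{o}s, B.~Schlein, H.-T. Yau, and J.~Yin. The local relaxation flow approach to universality of the local statistics for random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 2012.

\bibitem{FMPW} Z.~Fan, R.~Ma, E.~Paquette, and Z.~Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960, 2026.

\bibitem{HK} Y.~He and A.~Knowles. Mesoscopic eigenvalue statistics of Wigner matrices. \emph{Ann. Appl. Probab.} 27, 2017.

\bibitem{KKP} A.~Khorunzhy, B.~Khoruzhenko, and L.~Pastur. Asymptotic properties of large random matrices with independent entries. \emph{J. Math. Phys.} 37, 1996.

\bibitem{KY} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem{LSY} B.~Landon, P.~Sosoe, and H.-T. Yau. Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.} 346, 2019.

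\bibitem{LLLXZ} Y.~Li, Z.~Lin, Y.~Liu, J.~Xie, and H.~Zhao. Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731, 2026.

\bibitem{LPZZ} Z.~Lin, G.~Pan, H.~Zhao, and W.~Zhou. Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices. arXiv:2609.15731, 2026.

\bibitem{MM} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440, 2026.

\bibitem{MJCFT} L.~Mackey, M.~Jordan, R.~Chen, B.~Farrell, and J.~Tropp. Matrix concentration inequalities via the method of exchangeable pairs. \emph{Ann. Probab.} 42, 2014.

\bibitem{PHK} N.~Parolya, J.~Heiny, and D.~Kurowicka. Logarithmic law of large random correlation matrices. \emph{Bernoulli} 30, 2024.

\bibitem{PY12} N.~Pillai and J.~Yin. Edge universality of correlation matrices. \emph{Ann. Statist.} 40, 2012.

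\bibitem{PY14} N.~Pillai and J.~Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24, 2014.

\bibitem{Plerou} V.~Plerou, P.~Gopikrishnan, B.~Rosenow, L.~Amaral, and H.~E. Stanley. Universal and nonuniversal properties of cross correlations in financial time series. \emph{Phys. Rev. Lett.} 83, 1999.

\bibitem{SC} J.~Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.

\bibitem{TaoVu} T.~Tao and V.~Vu. Random covariance matrices: universality of local statistics of eigenvalues. \emph{Ann. Probab.} 40, 2012.

\bibitem{Tropp} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem{KYang} K.~Yang. Local correlation and gap statistics under Dyson Brownian motion for covariance matrices. arXiv:1705.00126, 2017.

\bibitem{YZZ} Y.~Yin, S.~Zheng, and T.~Zou. Central limit theorem of linear spectral statistics of high-dimensional sample correlation matrices. \emph{Bernoulli} 29, 2023.

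\bibitem{Zhao} H.~Zhao. On the log determinant of sample correlation matrices under Gaussianity. arXiv:2608.00565, 2026.

\bibitem{ZhouYin} T.~Zhou and Y.~Yin. When standardization spreads factor variation across the spectrum. arXiv:2610.30082, 2026.

\end{thebibliography}

\end{document}
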